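# Half a quantum of thermal conductance for interacting bosons in the Landauer setup

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study transport between two one-dimensional ideal Bose gases joined by a short interacting region, treating the interaction exactly. We prove that if the region binds a condensate, the low-temperature transport coefficients converge, in the mean over the fugacity, to values fixed by one parameter-free transmission function. As the fugacity approaches one, the thermal conductance tends to $\pi T/12$, half of the conductance quantum. The particle conductance tends to $0.734$ of its ballistic value. Within the harmonic approximation, the same half quantum holds for a wire of any finite length and any repulsive interaction profile.

## I. Introduction

Cold-atom experiments now measure particle and heat currents through a channel between two reservoirs [1]. For one-dimensional channels, two results set the expectations. Without backscattering, the thermal conductance is $\pi T/6$ for any carrier statistics [2]. Also, a clean interacting wire between free-fermion leads has the particle conductance of the leads [3] and recovers the full thermal quantum as $T\to0$ [4].

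Ideal Bose leads behave differently, because their excitations have a quadratic spectrum. Gutman, Gefen and Mirlin [5] analyzed this setup in the harmonic approximation, which neglects the coupling between collective modes. For a wire longer than the thermal wavelength of these modes, they found a thermal conductance suppressed by a factor proportional to $T^{1/2}$. They noted that the approximation cannot give the particle current, and left open whether interaction in the wire changes it.

Much subsequent work concerns superfluid or Luttinger-liquid reservoirs, whose spectrum is linear [6]. Closer to our problem, Papoular, Pitaevskii and Stringari [7] considered thermal reservoirs joined by a condensate in a smooth constriction, and obtained full transmission from the Bogoliubov equations. Vicencio, Brand and Flach [8] solved the linearized scattering by a condensate on one interacting site. Low-energy theorems for Goldstone modes crossing a barrier are also known [9]. Beyond linearization, numerical renormalization of the bosonic Anderson model revealed a condensed phase with a power-law spectral function [10]. To our knowledge, the conductances of the interacting problem in this phase have not been determined.

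Here we determine them for a short interacting region, at any interaction strength. The particle conductance does change, by a universal factor, which answers the question of Ref. [5] for this geometry. The thermal conductance tends to one half of the quantum. The derivation uses no expansion in the interaction or in the inverse density. It combines an infrared bound of the type introduced in Ref. [11], a Ward identity as in the theory of the Bose liquid [12], and the device of controlling fluctuations by integrating over a parameter [13].

## II. Interacting bosons between ideal leads

We set $\hbar=k_B=1$. Each lead is a chain of free bosons $b_{Lx}$ or $b_{Rx}$, $x\ge1$, with one-particle Hamiltonian $(hf)_x=2f_x-f_{x+1}-f_{x-1}$, $f_0=0$. The interacting region, or dot, is any system with a finite-dimensional Hilbert space. It has a Hamiltonian $H_d$, a particle number $\hat n$ and a contact operator $d$, with $[\hat n,H_d]=0$ and $[\hat n,d]=-d$. In terms of $\psi=(b_R+b_L)/\sqrt2$ and $\phi=(b_R-b_L)/\sqrt2$,

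$$H=H_d+\psi^\dagger h\psi+\phi^\dagger h\phi-d^\dagger\psi_1-\psi_1^\dagger d .\tag{1}$$

Both leads thus attach through the same operator $d$.

We write $K=H-\mu N$, $\beta=1/T$ and $\mu=-aT$, where $a$ lies in an arbitrary compact interval $I\subset(0,\infty)$. The leads are made infinite before $T\to0$. Constants may depend on the dot, on $I$ and on a fixed Matsubara index $p$. We abbreviate $\ell=\ln(1/T)$.

Let $\epsilon_k$ be the eigenvalues of $h-\mu$, and let $\psi_1=\sum_k\lambda_k\psi_k$. The hybridization function is

$$\Delta(z)=\sum_k\frac{\lambda_k^2}{\epsilon_k-z}\to\int\frac{d\nu(\epsilon)}{\epsilon-z}=e^{-\kappa(z)},\qquad 2\cosh\kappa=2-\mu-z .\tag{2}$$

Here $d\nu=\pi^{-1}\sin k\,d\epsilon$ and $\epsilon=|\mu|+2-2\cos k$, with $0<k<\pi$. A subscript $n$ on a function of $z$ denotes its value at $z=i\omega_n=2\pi inT$. Put $\gamma_n=\Delta_0-\Delta_n$. For $n\ne0$, Eq. (2) gives $|\Delta_n|\le\min(1,|\omega_n|^{-1})$ and

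$$\operatorname{Re}\gamma_n,\ \operatorname{Re}\kappa_n\ge c\min(1,|\omega_n|^{1/2}),\qquad \int\frac{d\nu}{\epsilon^2+\omega_n^2}\le C\min(|\omega_n|^{-1/2},\omega_n^{-2}).\tag{3}$$

We introduce the Matsubara components

$$\zeta_n=T\int_0^\beta e^{i\omega_n\tau}d(\tau)\,d\tau,\qquad \bar\zeta_n=T\int_0^\beta e^{-i\omega_n\tau}d^\dagger(\tau)\,d\tau,$$

and define $\hat n_p$ in the same way as $\zeta_p$. Integrating out the leads gives the time-ordered averages of dot operators exactly:

$$\langle X\rangle=e^{\beta\Omega}\operatorname{Tr}_d\mathsf T\big[e^{-\int_0^\beta(H_d-\mu\hat n)d\tau}\,e^{\mathcal S}X\big],\qquad \mathcal S=\beta\sum_n\Delta_n\bar\zeta_n\zeta_n .\tag{4}$$

Here $\Omega$ is the grand potential measured from that of the free leads. The series in $\mathcal S$ converges because $d$ is bounded. We write $\langle X;Y\rangle=\langle XY\rangle-\langle X\rangle\langle Y\rangle$.

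The Green function of the dot satisfies

$$\langle\bar\zeta_n\zeta_n\rangle=T\chi_n,\qquad \chi(z)=\int\frac{A(d\omega)}{\omega-z}\quad(z\notin\mathbb R),\tag{5}$$

where the spectral measure obeys $\omega A\ge0$ and $\int|A|\le2\|d\|^2$.

Our basic estimate is proved in Appendix A. For dot operators $O_i$ and nonzero indices $n_j$,

$$\Big|\Big\langle\prod_iO_i(\tau_i)\prod_{j=1}^s\zeta^{\#}_{n_j}\Big\rangle\Big|\le C_s\prod_i\|O_i\|\prod_{j=1}^s\sigma_{n_j},\qquad \sigma_n=T^{1/2}\max(1,|\omega_n|^{-1/4}).\tag{6}$$

Here $\zeta^\#$ is $\zeta$ or $\bar\zeta$, and $C_s$ does not depend on the dot.

To use Eq. (6), we assign the *size* $\sigma_n$ to $\zeta_n^\#$ for $n\neq0$, and size one to $\zeta_0^\#$ and $\hat n_p$. Sizes multiply in products and add in sums, with coefficients taken in absolute value. An average of bounded degree is then at most a constant times its size. By Eq. (3),

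$$\sum_{n\ne0}\sigma_n^2\int\frac{d\nu}{\epsilon^2+\omega_n^2}=O(\ell).\tag{7}$$

The order parameter is $M(a,T)=\langle R\rangle$, where $R=\bar\zeta_0\zeta_0$. Appendix B shows that for every dot

$$M(a,T)\to M_0\quad(T\to0)\tag{8}$$

uniformly on $I$, with $M_0$ independent of $a$. We call the dot *condensed* if $M_0>0$. It then binds a diverging number of bosons, asymptotically $M_0/(2\sqrt{|\mu|})$.

Appendix B also gives a criterion for condensation. With an absolute constant $C_0$,

$$2M_0\ge\mathcal E-C_0\ln(2+\|d\|),\qquad \mathcal E=\min\operatorname{spec}H_d-\min_{\|\varphi\|=1}\big[\langle H_d\rangle_\varphi-|\langle d\rangle_\varphi|^2\big].\tag{9}$$

Two examples show that the criterion covers both weak and strong interactions.

* For an interacting site with a gate $0<W\le2$ in a uniform chain, $H_d=(2-W)\hat n+\frac U2\hat n(\hat n-1)$ and $d=\sqrt2\,b$, with $\hat n\le n_{\max}$. If $n_{\max}\ge2W/U$, a truncated coherent state gives $\mathcal E\ge(1-o(1))W^2/2U$ as $U\to0$. The site is therefore condensed for small $U$, provided $U\ln n_{\max}\to0$.
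* For a hard-core site, $H_d=\varepsilon\hat n$ and $d=t\sigma^-$, one has $\mathcal E\ge t^2/4-|\varepsilon|/2$. The site is condensed for large $t$.

## III. Kinetics: particle and thermal currents

### A. Linear response

The particle current ($j=0$) and the heat current ($j=1$) are

$$\hat I_j=\frac i2\Big[K,\sum_k\epsilon_k^j(b_{Rk}^\dagger b_{Rk}-b_{Lk}^\dagger b_{Lk})\Big]=\frac i2\sum_k\lambda_k\epsilon_k^j\,(d\,\phi_k^\dagger-d^\dagger\phi_k).$$

In linear response, $I_j=L_j\,\delta\mu+L_{j+1}\,\delta T/T$, with the Kubo coefficients $L_{j+l}=\frac\beta2\int dt\,\langle\hat I_j(t)\hat I_l\rangle$.

The field $\phi$ is free and independent of the dot, so this correlator factorizes. Each of its two terms is proportional to $n_B(1+n_B)A$, where $n_B$ is the Bose function. Therefore

$$L_j=\frac{T^j}{2\pi}\int_a^\infty\frac{v^j\,\mathcal T(Tv)}{4\sinh^2(v/2)}\,dv,\qquad \mathcal T(\omega)\,d\omega=\pi\sin k\;A(d\omega),\tag{10}$$

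where $\omega=|\mu|+2-2\cos k$, and $\mathcal T=0$ outside the band. This is the Meir–Wingreen formula [14] for our model. It is exact and includes all inelastic processes.

The particle conductance is $G=L_0$. The thermal conductance at zero particle current is $G_Q=(L_2-L_1^2/L_0)/T$. A uniform free chain has $\mathcal T=1$, so $G_{\rm free}\simeq1/[2\pi(e^a-1)]$.

### B. Low-temperature limit

**Theorem.** *Define*

$$\mathcal T_*(u)=\frac{u-1}{2\big(\sqrt{u+1}-1\big)^2},\qquad L_j^*(a)=\frac1{2\pi}\int_a^\infty\frac{v^j\,\mathcal T_*(v/a)}{4\sinh^2(v/2)}\,dv .\tag{11}$$

*For every condensed dot, every compact $I\subset(0,\infty)$ and $j=0,1,2$,*

$$\lim_{T\to0}\int_I\big|T^{-j}L_j(a,T)-L_j^*(a)\big|\,da=0 .\tag{12}$$

The proof occupies Sec. IV. The limit contains no parameter of the dot, not even $M_0$.

The function $\mathcal T_*$ vanishes at the band edge $u=1$, equals one only at $u=3$, and tends to $1/2$ as $u\to\infty$. Hence the limiting particle conductance is strictly below $G_{\rm free}$ at every fugacity.

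Now let the leads become degenerate, $a\to0$, after the limit $T\to0$. Heat is carried by $v\sim1\gg a$, so $L_2^*\to\pi/12$. Since $L_1^*=O(\ln(1/a))$ and $L_0^*\asymp1/a$, the thermoelectric correction vanishes, and

$$\frac{G_Q}{T}\to\frac{\pi}{12}.\tag{13}$$

Particles are carried by $v\sim a$. With $s=\sqrt{u+1}$,

$$\frac G{G_{\rm free}}\to\int_1^\infty\frac{\mathcal T_*(u)}{u^2}\,du=\int_{\sqrt2}^\infty\frac{s(s^2-2)\,ds}{(s-1)^4(s+1)^2}=\frac5{12}+\frac{11\sqrt2}{24}-\frac38\ln(1+\sqrt2)\approx0.734 .\tag{14}$$

### C. Extended wires

For a wire of length $L$ we use the harmonic theory of Ref. [5]. Appendix C shows that any bounded, nonzero interaction $g(x)\ge0$ supported in the wire has the transmission amplitude

$$t(\omega)=\frac1{1+i}+O(\omega^{1/2}).\tag{15}$$

Thus $|t|^2\to1/2$. At low temperatures the thermal current is $\frac\pi{24}(T_L^2-T_R^2)$, in agreement with Eq. (13). The $T^{1/2}$ suppression of Ref. [5] arises from averaging over the resonances of a long wire, and describes an intermediate range of temperatures.

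## IV. Phase dynamics: Green function of the dot

We shall show that $\sqrt T\,\chi(Tz)$ converges to

$$\chi_*(z)=\frac1{\sqrt{a-z}+\sqrt{a+z}-2\sqrt a}.\tag{16}$$

This form is easy to guess. Setting $d=\sqrt{M_0}\,e^{i\theta}$ and expanding $\mathcal S$ to second order in $\theta$ gives $\chi_n=1/(\gamma_n+\gamma_{-n})$. The argument below makes no such substitution.

Fix $p\ne0$. Then $\sigma_p\asymp T^{1/4}$ and

$$\gamma_p=\sqrt T\big(\sqrt{a-2\pi ip}-\sqrt a\big)+O(T).$$

Define

$$\Phi_p=\langle R\,\bar\zeta_p\zeta_p\rangle,\qquad \Psi=\langle\bar\zeta_0^2\,\zeta_p\zeta_{-p}\rangle,\qquad \tilde\Psi=\langle\zeta_0^2\,\bar\zeta_p\bar\zeta_{-p}\rangle .$$

### A. Ward identity

In each term of the expansion of Eq. (4), $\hat n(\tau)$ is constant except for a jump $+1$ at every $d^\dagger$ and $-1$ at every $d$. We multiply its time derivative by $e^{i\omega_p\tau}$ and integrate. For any polynomial $X$ in the $\zeta^\#$, this gives

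$$\sum_n(\Delta_{n+p}-\Delta_n)\langle X\bar\zeta_n\zeta_{n+p}\rangle+T\langle\delta_pX\rangle=-i\omega_p\langle\hat n_pX\rangle .\tag{17}$$

Here $\delta_p$ is the derivation with $\delta_p\bar\zeta_n=\bar\zeta_{n-p}$ and $\delta_p\zeta_n=-\zeta_{n+p}$.

For $n\ne0,-p$ we have $|\Delta_{n+p}-\Delta_n|\le CT\int d\nu/(\epsilon^2+\omega_n^2)$. By Eq. (7), these terms contribute at most $CT\ell$ times the size of $X$. The right side obeys the same bound.

Choose $X=\bar\zeta_p\zeta_0$ and $X=\bar\zeta_0\zeta_{-p}$, both of size $O(T^{1/4})$. The terms $n=0$ and $n=-p$ give

$$\gamma_p\Phi_p-\gamma_{-p}\tilde\Psi=TM+O(T^{5/4}\ell),\qquad \gamma_{-p}\Phi_{-p}-\gamma_p\Psi=TM+O(T^{5/4}\ell).\tag{18}$$

The same equations hold with $p\to-p$. In particular, $\tilde\Psi=\Psi+O(T^{3/4}\ell)$. One more relation is needed to close the system.

### B. Density fluctuations in the leads

Take the site $x=\lfloor T^{-3/8}\rfloor$, which is far from the dot but well within a thermal wavelength. Let $Q_n$ be the Matsubara components of $\psi_x^\dagger\psi_x$, and let $D_n=\langle Q_n;Q_{-n}\rangle$. The Lehmann representation writes $D_p$ as the integral of $\omega^2/(\omega^2+\omega_p^2)$ against a positive measure of total mass $D_0$. Therefore

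$$0\le D_p\le D_0 .\tag{19}$$

When the leads are integrated out, the components of $\psi_x$ and $\psi_x^\dagger$ become $\xi_n+e^{-\kappa_nx}\zeta_n$ and $\bar\xi_n+e^{-\kappa_nx}\bar\zeta_n$. The field $\xi$ is Gaussian and independent of the dot, with $\langle\xi_n\bar\xi_n\rangle=Tg_n$ and

$$g_n=\langle x|(h-\mu-i\omega_n)^{-1}|x\rangle=\sum_{j=1}^xe^{-(2j-1)\kappa_n},\qquad |g_n|\le\min(x,|\omega_n|^{-1}).$$

For $m=0$ or $m=p$, Wick's theorem gives

$$D_m=\langle q_m;q_{-m}\rangle+T\sum_n(g_{n+m}+g_{n-m})e^{-2\kappa_nx}\langle\bar\zeta_n\zeta_n\rangle+T^2\sum_ng_ng_{n+m},\tag{20}$$

where $q_m=\sum_ne^{-(\kappa_n+\kappa_{n+m})x}\bar\zeta_n\zeta_{n+m}$.

The bounds on $\Delta_n$ and $\kappa_n$ imply

$$\sum_{n\ne0}|e^{-2\kappa_nx}|\,\sigma_n^2\le C/x=O(T^{3/8}).\tag{21}$$

The last two terms of Eq. (20) are thus $O(Tx)=O(T^{5/8})$.

For fixed $n$ we have $e^{-\kappa_nx}=1+O(T^{1/8})$. By Eq. (21) and the Cauchy–Schwarz inequality, $q_p$ equals $\bar\zeta_0\zeta_p+\bar\zeta_{-p}\zeta_0$ plus a remainder of size $O(T^{3/8})$. Also $\langle q_p\rangle=0$ by time-translation invariance. Hence

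$$D_p=\Phi_p+\Phi_{-p}+\Psi+\tilde\Psi+O(T^{5/8}).\tag{22}$$

Solving Eqs. (18) and (22), we obtain

$$\Phi_p=\frac{TM}{\gamma_p+\gamma_{-p}}+\frac{\gamma_{-p}^2}{(\gamma_p+\gamma_{-p})^2}\,D_p+O(T^{5/8}).\tag{23}$$

For a condensed dot the first term is of order $\sqrt T$. We next show that the second is smaller on average.

### C. Rigidity of the condensate amplitude

Let a prime denote $\partial_\mu$. Differentiating Eq. (4) gives $\partial_a\langle X\rangle=\langle\partial_aX\rangle-\langle\mathcal N;X\rangle$, where

$$\mathcal N=\Delta_0'R+r_1,\qquad r_1=\hat n_0+\sum_{n\ne0}\Delta_n'\bar\zeta_n\zeta_n .\tag{24}$$

Here $\Delta_0'\simeq1/(2\sqrt{aT})$, and both $1/\Delta_0'$ and its $a$-derivative are $O(\sqrt T)$. By Eq. (7), $r_1$ and $\partial_ar_1$ have size $O(\ell)$. For the derivative we use $|\Delta_n''|\le2|\omega_n|^{-1}\int d\nu/(\epsilon^2+\omega_n^2)$. We thus have

$$\Delta_0'\langle R;X\rangle=-\partial_a\langle X\rangle+\langle\partial_aX\rangle-\langle r_1;X\rangle .\tag{25}$$

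If $X$ and $\partial_aX$ have size at most $s$, integration over any interval $[a_1,a_2]\subset I$ gives

$$\int_{a_1}^{a_2}\Delta_0'\langle R;X\rangle\,da=O(s\ell).\tag{26}$$

Now set $X=R$ in Eq. (25). Its last term is controlled by Eq. (26) with $X=r_1/\Delta_0'$. The result is

$$\int_{a_1}^{a_2}\Delta_0'\langle R;R\rangle\,da=M(a_1,T)-M(a_2,T)+O(\sqrt T\ell^2).\tag{27}$$

To pass from $R$ to the density, write $q_0=e^{-2\kappa_0x}(R+r_2)$. By Eq. (21), $r_2$ has size $O(T^{3/8})$. The same holds for $\partial_ar_2$, because $x\,\partial_a\kappa_n=O(T^{1/8})$ uniformly in $n$. Equation (20) becomes

$$e^{4\kappa_0x}D_0=\langle R;R\rangle+2\langle R;r_2\rangle+O(T^{5/8}).$$

We multiply by $\Delta_0'$, integrate, and use Eqs. (26) and (27):

$$\int_{a_1}^{a_2}\Delta_0'\,e^{4\kappa_0x}D_0\,da=M(a_1,T)-M(a_2,T)+O(T^{1/8}).\tag{28}$$

The left side is non-negative, so

$$M(a_1,T)\ge M(a_2,T)-CT^{1/8}\qquad(a_1<a_2).\tag{29}$$

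Up to this point we have used neither Eq. (8) nor $M_0>0$. Appendix B derives Eq. (8) from Eq. (29). The right side of Eq. (28) then tends to zero, and

$$\int_ID_0\,da=o(\sqrt T).\tag{30}$$

This is the required stiffness of the amplitude. It holds because a bounded, almost monotone order parameter cannot keep changing as $\mu\to0$.

### D. Limit of the Green function

Equation (25) with $X=\bar\zeta_p\zeta_p$ gives

$$\Phi_p=MT\chi_p-\frac{\partial_a(T\chi_p)}{\Delta_0'}+O(T\ell).$$

Put $f(a)=\sqrt T\chi_p-\chi_*(2\pi ip)$, which is bounded by Eq. (6). Equations (19) and (23) yield

$$Mf-\frac{\partial_af}{\Delta_0'}=O\big(T^{-1/2}D_0+T^{1/8}\big).$$

Multiply by $f^*$, take the real part and integrate over $I$. After integration by parts, the derivative term is $O(\sqrt T)$. The right side tends to zero by Eq. (30). Since $M\to M_0>0$ uniformly,

$$\int_I\big|\sqrt T\chi_p-\chi_*(2\pi ip)\big|^2\,da\to0\qquad\text{for every }p\ne0.\tag{31}$$

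It remains to continue to real frequencies. By Eq. (5), the function $F_T(z)=z\sqrt T\chi(Tz)$ has a non-negative imaginary part in the upper half-plane. Its boundary measure is $\varpi_T(dv)=T^{-1/2}v\,A(T\,dv)\ge0$. We use three standard facts [15].

1. Such functions form a normal family if they are bounded at one point. Their locally uniform convergence implies vague convergence of their boundary measures.
2. Each such function is of bounded type, that is, a quotient of bounded analytic functions.
3. The zeros $z_p$ of a nonzero function of bounded type satisfy $\sum_p\operatorname{Im}z_p/(1+|z_p|^2)<\infty$.

The function $z\chi_*(z)$ is also of bounded type, since it is a rational expression in $z$ and $\sqrt{a\pm z}$, each of which takes values in a half-plane.

By Eq. (31), every sequence $T\to0$ has a subsequence along which, for almost every $a$, $F_T(2\pi ip)$ converges for all $p\ge1$. Any limit of $F_T$ agrees with $z\chi_*(z)$ at these points. The points violate the condition in fact 3, so the two functions coincide. Thus $\varpi_T$ converges vaguely to the boundary measure of $z\chi_*$.

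In these variables Eq. (10) reads

$$T^{-j}L_j=\frac12\int_a^\infty\frac{v^{j-1}}{4\sinh^2(v/2)}\,\frac{\sin k}{\sqrt T}\,\varpi_T(dv).$$

The factor $\sin k/\sqrt T$ is at most $\sqrt{v-a}$ and converges to it locally uniformly. The integrand is therefore continuous at the band edge and decays exponentially. Moreover, Eq. (6) bounds $\int\varpi_T(dv)/(1+v^2)\le C|F_T(2\pi i)|$ uniformly on $I$. We may thus pass to the limit in $v$, and then in $a$ by dominated convergence. The limiting transmission is

$$\sqrt{v-a}\,\operatorname{Im}\chi_*(v+i0)=\frac{v-a}{v-a+(\sqrt{v+a}-2\sqrt a)^2}=\mathcal T_*(v/a).$$

Every sequence of temperatures has such a subsequence, so Eq. (12) follows. ∎

For $|\omega|\gg|\mu|$, Eq. (16) corresponds to $\operatorname{Im}\chi=\operatorname{sgn}\omega/(2\sqrt{|\omega|})$. The exponent agrees with the numerical law $|A|\propto|\omega|^{-s}$ of Ref. [10] for a bath with spectral density $\omega^s$, taken at $s=1/2$. The amplitude is fixed by the leads alone.

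## V. Summary

We have obtained the low-temperature linear transport coefficients of a condensed interacting dot between ideal Bose leads, without the harmonic approximation. They are given by the single function (11). For degenerate leads, the thermal conductance is half a quantum and the particle conductance is reduced by the factor (14).

The theorem has a definite scope. The dot is finite-dimensional, and both leads couple to the same operator. Convergence is in the mean over the fugacity. Equations (13) and (14) take $T\to0$ before $a\to0$, so cooling at fixed lead density, where $|\mu|\propto T^2$, is not covered. For extended wires we have established the half quantum only within the harmonic theory. Their exact treatment, and that of dots with $M_0=0$, remain open.

## Appendix A: Bound on the moments

We prove Eq. (6) for finite leads and then pass to the limit. The free field $\phi$ plays no role. For independent complex sources $f_k(\tau)$ and $\bar f_k(\tau)$, let

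$$K(\tau)=K+\sum_k\big[\bar f_kY_k+f_kY_k^\dagger\big],\qquad Y_k=\epsilon_k\psi_k-\lambda_kd .$$

The Hermitian part of $K(\tau)$ has the same form, with the source $f^+_k=(f_k+\bar f_k^*)/2$. The unitary shift $\psi_k\to\psi_k-f_k^+$ turns it into $K-\sum_k\epsilon_k|f_k^+|^2$.

By the Trotter formula, a time slice $\delta\tau$ is the exponential of this Hermitian part times a unitary operator. We apply Hölder's inequality for traces, with the Schatten index $\beta/\delta\tau$ for each slice and the operator norm for each $O_i$. With $\|f\|^2=\int_0^\beta d\tau\sum_k\epsilon_k|f_k|^2$, this gives

$$\Big|\operatorname{Tr}\mathsf T\Big[e^{-\int K(\tau)d\tau}\prod_iO_i(\tau_i)\Big]\Big|\le e^{\|f^+\|^2}\operatorname{Tr}e^{-\beta K}\prod_i\|O_i\| .\tag{A1}$$

Write $f_k=\sum_nf_{kn}e^{-i\omega_n\tau}$ and $\bar f_k=\sum_n\bar f_{kn}e^{i\omega_n\tau}$. Integrating out the leads now adds to $\mathcal S$ the terms

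$$\beta\sum_{k,n}\Big[s_{kn}(\bar f_{kn}\zeta_n+f_{kn}\bar\zeta_n)+\frac{\epsilon_k^2\bar f_{kn}f_{kn}}{\epsilon_k-i\omega_n}\Big],\qquad s_{kn}=\frac{-i\omega_n\lambda_k}{\epsilon_k-i\omega_n}.$$

The modulus of the last term and $\|f^+\|^2$ are each at most $(\|f\|^2+\|\bar f\|^2)/2$.

Note that $\sum_k|s_{kn}|^2/\epsilon_k=\operatorname{Re}\gamma_n$. For $n\neq0$, choose $f_{kn}=j_ns_{kn}^*/(\epsilon_k\sqrt{\beta\operatorname{Re}\gamma_n})$, and choose $\bar f_{kn}$ in the same way with $\bar j_n$. Then

$$\Big|\Big\langle\prod_iO_i(\tau_i)\,e^{\sum_n\sqrt{\beta\operatorname{Re}\gamma_n}\,(j_n\bar\zeta_n+\bar j_n\zeta_n)}\Big\rangle\Big|\le e^{\sum_n(|j_n|^2+|\bar j_n|^2)}\prod_i\|O_i\| .$$

The average is an entire function of any finite set of the $j_n,\bar j_n$. Cauchy's estimate on the unit polydisc bounds a moment of degree $s$ by $s!\,e^s\prod_i\|O_i\|\prod_j(T/\operatorname{Re}\gamma_{n_j})^{1/2}$. Together with Eq. (3), this proves Eq. (6).

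## Appendix B: Order parameter

### 1. Temperature dependence of the grand potential

Let $E(\mu)=\limsup_{T'\to0}\Omega(\mu,T')$. We first show that for $a\in I$

$$\Omega(\mu,T)=E(\mu)+O(T^{2/3}\ell^2).\tag{B1}$$

We use a logarithmic discretization, as in Ref. [16]. Divide the support of $\nu$ into $J=O(\ell/\eta)$ intervals with endpoint ratio at most $1+\eta$. Replace each interval by one oscillator, with the same weight, placed at its mean energy $\bar\epsilon$. A tilde denotes this discrete bath.

At any temperature $T'=1/\beta'$, the imaginary-time kernel of $\mathcal S$ is

$$\Delta(\tau)=\sum_{l\ge0}\int d\nu\,e^{-\epsilon(\tau+l\beta')}.$$

Jensen's inequality gives $\Delta(\tau)\ge\tilde\Delta(\tau)$. Hence

$$\int_0^{\beta'}|\Delta-\tilde\Delta|\,d\tau=\Delta_0-\tilde\Delta_0=\int d\nu\,\frac{(\epsilon-\bar\epsilon)^2}{\epsilon\,\bar\epsilon^2}\le\eta^2 .$$

Every convex combination of the two kernels describes a bath. For each, Eq. (A1) without sources bounds the two-point function of $d$ by $\|d\|^2$. Interpolating between the kernels gives $|\Omega-\tilde\Omega|\le\|d\|^2\eta^2$ at all $T'$.

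Now take $T'\le T$. Each oscillator has $\bar\epsilon\ge aT$ and weight at most one. Eliminating it as in Sec. IV B bounds its occupation by $n_B(\bar\epsilon)+\|d\|^2/\bar\epsilon^2=O(T^{-2})$.

A mode with occupation $\bar n$ has entropy at most $1+\ln(1+\bar n)$. By subadditivity, the total entropy is $O(J\ell)$. The total grand potential therefore lies within $O(TJ\ell)$ of the ground-state value of $\tilde K$. The grand potential of the free oscillators is $O(TJ)$. We conclude that

$$|\Omega(\mu,T')-\Omega(\mu,T)|\le C(\eta^2+T\ell^2/\eta).$$

The choice $\eta=T^{1/3}$ proves Eq. (B1).

### 2. Existence of the limit

Use $y=1-\Delta_0\simeq\sqrt{|\mu|}$ as the variable in place of $\mu$. Since $-\partial_\mu\Omega=\langle\mathcal N\rangle$, Eq. (24) gives

$$\partial_y\Omega=M+O(\sqrt T\ell).$$

Define

$$M^{(j)}=2^j\big[E|_{y=2^{1-j}}-E|_{y=2^{-j}}\big].$$

By Eq. (B1), for any $T\asymp4^{-j}$ this number equals the average of $M$ over $2^{-j}\le y\le2^{1-j}$, up to $O(T^{1/6}\ell^2)$.

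Apply Eq. (29) to two adjacent dyadic intervals at the same temperature. This gives $M^{(j+1)}\ge M^{(j)}-C2^{-j/4}$. The errors are summable and the sequence is bounded, so it converges to a limit $M_0\ge0$.

Finally, for small $T$ choose one dyadic interval on each side of the range of $y$ that corresponds to $I$. Equation (29), applied on a fixed larger interval of $a$, places $M(a,T)$ between the two corresponding values $M^{(j)}$, up to $O(T^{1/8})$. This proves Eq. (8).

### 3. Criterion for condensation

Set $a=1$ and replace $d$ by $\lambda d$ in Eq. (1). The grand potential $\Omega_\lambda$ is concave in $\lambda$, so

$$\Omega_0-\Omega_1\le-\partial_\lambda\Omega_\lambda\big|_{\lambda=1}=2\Delta_0M+2T\sum_{n\ne0}\Delta_n\chi_n .$$

As $T\to0$, we have $\Omega_0\to\min\operatorname{spec}H_d$ and $\Delta_0\to1$. The Gibbs variational principle, applied to a dot state $\varphi$ times a displaced thermal state of the leads, gives

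$$\Omega_1\le\langle H_d-\mu\hat n\rangle_\varphi-\Delta_0|\langle d\rangle_\varphi|^2 .$$

Equations (5) and (6) give $|\chi_n|\le\min(C\sigma_n^2/T,\ 2\|d\|^2/|\omega_n|)$, with $C$ independent of the dot. Since $|\Delta_n|\le\min(1,|\omega_n|^{-1})$, the term with $n\ne0$ is at most $C_0\ln(2+\|d\|)$. This proves Eq. (9).

## Appendix C: Extended wire in the harmonic approximation

### 1. Arbitrary profile

For atoms of mass $m$ and uniform density $\rho$, the plasmon equation of Ref. [5] is

$$J''''-(wJ')'=k^4J,\qquad w(x)=8m\rho\,g(x),\qquad k^2=2m\omega .\tag{C1}$$

Primes now denote $\partial_x$. This is also the equation of a beam under local tension. The scattering of bending waves by point constraints is a classical problem [17].

Write $J'=ikv$. The outgoing Green function of $\partial_x^4-k^4$ gives

$$v+\mathcal R*(wv)=e^{ikx},\qquad \mathcal R(x)=\frac{ie^{ik|x|}+e^{-k|x|}}{4k},\qquad t=1-\frac i{4k}\int e^{-ikx}wv\,dx .$$

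On bounded sets, $\mathcal R=(1+i)/4k-|x|/2+O(k)$. With $s=\sqrt w$ and $f=sv$, the equation in $L^2$ becomes

$$\big(1+B+O(k)\big)f+\frac{1+i}{4k}\,s\,(s,f)=s+O(k),$$

where $B$ has the kernel $-\frac12s(x)|x-y|s(y)$.

For $f\perp s$ one has $(f,Bf)=\int dx\,\big|\int_{-\infty}^xsf\big|^2\ge0$. The compression of $1+B$ to $s^\perp$ is therefore invertible. Projection onto $s^\perp$ gives $\|f_\perp\|\le C(k+|(s,f)|)$. Projection onto $s$ then gives $(s,f)=4k/(1+i)+O(k^2)$. Thus $\|f\|=O(k)$ and $t=1-i/(1+i)+O(k)$, which is Eq. (15).

### 2. Uniform wire

Let $w$ be constant for $|x|<L/2$ and zero elsewhere. Set $y=(v''-wv)/k^2$, so that $y''=k^2v$. The functions $v,y$ and their first derivatives are continuous. Outside the wire, $v-y$ propagates and $v+y$ is evanescent.

Inside, define $p,q>0$ by $pq=k^2$ and $p^2-q^2=w$, and put $\varrho=(p-q)/(p+q)$. A solution of definite parity is

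$$v-y=c_1f_q+\varrho c_2f_p,\qquad v+y=-\varrho c_1f_q+c_2f_p,$$

where $(f_q,f_p)$ is $(\cos qx,\cosh px)$ or $(\sin qx,\sinh px)$.

Let $\eta_q,\eta_p$ be the logarithmic derivatives of $f_q,f_p$ at $x=L/2$. Imposing $(v+y)'=-k(v+y)$ there fixes the logarithmic derivative $\Lambda$ of $v-y$. The even and odd values of $\Lambda$ then give the transmission:

$$\Lambda=\frac{\eta_q(\eta_p+k)+\varrho^2\eta_p(\eta_q+k)}{\eta_p+k+\varrho^2(\eta_q+k)},\qquad |t|^2=\frac{k^2(\Lambda_e-\Lambda_o)^2}{(k^2+\Lambda_e^2)(k^2+\Lambda_o^2)} .$$

For $pL\gg1$ and $k,|\eta_q|\ll p$, this reduces to $\Lambda\simeq k+2\eta_q$. Near $qL=j\pi+\delta$, with $j$ an integer and $|\delta|\ll1$, one finds

$$|t|^2\simeq\frac4{4+(2+k\delta/q)^2}.$$

For $j=0$ this is $4/[4+(2+kL)^2]$, so the half quantum sets in at $T\lesssim1/mL^2$. For $j\ge1$, each resonance has area $2\pi q/k$ in $\delta$. Averaging over resonances gives $2q/k\propto\omega^{1/2}$, the behavior found in Ref. [5].
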